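\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\ideal}[1]{\mathcal{I}_{#1}}

\begin{document}

\title[Skew lines on a quadric specialize to an extremal curve]{Skew lines on a quadric specialize to an extremal curve: a proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Hartshorne, Lella and Schlesinger proved that $d$ disjoint lines on a smooth quadric surface can be specialized to an extremal curve in a double plane. We give a short proof of their theorem, valid in every characteristic. Regarded as a sheaf on $\PP^1$, the structure sheaf of the limit is the associated graded sheaf of a filtration of $\coo_{\PP^1}^{\,d}$. Lagrange interpolation shows that it is a sum of line bundles. This excludes embedded points and displays the Rao module at the same time.
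\end{abstract}

\maketitle

\section{Introduction}
Liaison theory sorts the curves of $\PP^3$ into biliaison classes. Here a \emph{curve} is locally Cohen-Macaulay: a one dimensional closed subscheme with no isolated or embedded points. The class of a curve $C$ is determined by its Rao module $M_C=\bigoplus_n H^1(\ideal{C}(n))$, taken up to shift, and all the curves of a class can be built from its \emph{minimal} ones, those whose Rao module is furthest to the left \cite{lazrao,MDP}. On a smooth quadric, for instance, a curve of bidegree $(m,n)$ with $m>n$ is in the class of $m-n$ lines of one ruling.

Let $H_{d,g}$ be the Hilbert scheme of curves of degree $d$ and arithmetic genus $g$. Martin-Deschamps and Perrin \cite{bounds,extremal} found in every nonempty $H_{d,g}$ an irreducible component made of curves with the largest possible cohomology, the \emph{extremal} curves. We say that a curve is \emph{connected to an extremal curve} if it lies in the connected component of $H_{d,g}$ that contains them. To ask whether $H_{d,g}$ is connected is to ask whether all its curves have this property.

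The property was established for curves of degree at most four \cite{nthree,ns}, for arithmetically Cohen-Macaulay (ACM) curves \cite{hconn} and for curves in a double plane \cite{2h}. Curves on a smooth quadric resisted longer. Schlesinger \cite{footnote} had shown how to pass from a minimal curve to its whole biliaison class, but to use his result one had to degenerate $d$ lines of a ruling \emph{together with their quadric}, without creating embedded points. Nollet \cite{nthree} had treated $d=3$, and Hartshorne \cite{hconn,hconn2} asked about larger $d$. Lella and Schlesinger gave the answer.

\begin{thm}[\cite{ls}]\label{intro}
Let $d\geq 3$. There is a flat family of curves over $\Aff^1$ in which $d$ disjoint lines on a smooth quadric specialize to an extremal curve in a double plane. All curves in the biliaison class of these lines, and all curves on a smooth quadric, are connected to an extremal curve.
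\end{thm}

The proof in \cite{ls} rests on an auxiliary surface of degree $\binom d2+1$ containing the lines. Its equation is a determinant, found with the help of computer experiments, whose initial form for the weight $(d,2,1,1)$ is $xG-y^{d-1}F$. A second determinant is evaluated to show that $F$ and $G$ are coprime. One then studies the multiple lines on the surface $xG=y^{d-1}F$, and identifies the limit with one of them by comparing Hilbert polynomials. Hartshorne, Lella and Schlesinger \cite{hls} extended the method to a large class of curves, including the smooth irreducible ones. They obtain the surface from a dimension count, and the coprimality from an analysis of the embedded points of a plane projection and of the plane sections of the surface.

We keep the family of \cite{ls}, but compute the structure sheaf of the limit instead of looking for its equations. The auxiliary surface, the determinant evaluations and the study of multiple lines all disappear. What remains is one fact of linear algebra: if $d$ distinct points of the $(x,y)$-plane have at least $d-1$ different $y$-coordinates, then the functions $1,y,\dots,y^{d-2}$ on these points are independent, and together with $x$ and $y^{d-1}$ they span all functions.

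The tools are standard. A filtered ring degenerates to its associated graded ring through the Rees algebra \cite[Section 6.5]{eisenbud}. Viewing the coordinate ring of a space curve as a module over $\K[z,w]$ is familiar from \cite{GP}, and filtering a multiple curve with vector bundle quotients from \cite{BF}. A geometric form of the condition on $y$-coordinates appears in Step 6 of the proof of the main theorem of \cite{hls}, where it serves to show that $F$ and $G$ are coprime. Our contribution is to observe that this condition determines the limit directly.

Section \ref{two} fixes notation and states the results we quote, all of which predate \cite{ls}. Section \ref{three} contains the proof. It also explains why the same argument recovers the theorem of \cite{hls} for smooth irreducible curves.

\section{Extremal curves and biliaison}\label{two}
The ground field $\K$ is algebraically closed, of any characteristic. We put $R=\K[x,y,z,w]$, $S=\K[z,w]$, $\PP^3=\operatorname{Proj}R$ and $\PP^1=\operatorname{Proj}S$. The sheaf on $\PP^1$ associated to a graded $S$-module $N$ is $\widetilde N$, and $H^0_*(\mathcal F)$ stands for $\bigoplus_{n\in\Z}H^0(\mathcal F(n))$. The Rao module of a curve $C$ is then
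\[
M_C=\operatorname{coker}\big(R\to H^0_*(\coo_C)\big).
\]

\begin{defn}
A curve $E\in H_{d,g}$ is \emph{extremal} if $h^i(\ideal{E}(n))\geq h^i(\ideal{C}(n))$ for all $C\in H_{d,g}$, all $n\in\Z$ and $i=0,1,2$.
\end{defn}

Extremal curves are recognized by their Rao modules; for positive characteristic see also \cite{subextremal}.

\begin{thm}[\cite{bounds,extremal}]\label{criterion}
Let $E$ be a curve of degree $d\geq2$ and genus $g<\binom{d-2}{2}$, and set $b=\binom{d-2}{2}-g-1$. Then $E$ is extremal if and only if
\[
M_E\cong \big(R/(l_1,l_2,F,G)\big)(b)
\]
for a regular sequence of forms $l_1,l_2,F,G$ of degrees $1$, $1$, $b+1$, $b+d-1$.
\end{thm}

The next three facts play no part in the construction of the family. They serve only to deduce the statement on biliaison classes, in the same way as in \cite{ls}. We give (b) in the form in which it is used there.

\begin{thm}\label{liaison}\leavevmode
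\begin{enumerate}
\item[(a)] \textup{(\cite{lazrao}; see also \cite[Chapter III]{MDP})} Let $C$ be a reduced curve, and let $e$ be the largest integer with $H^1(\coo_C(e))\neq0$. If $C$ lies on no surface of degree $e+3$, then $C$ is minimal.
\item[(b)] \textup{(\cite[Theorem 2.3]{footnote})} Let $C$ be a minimal curve, and let $s$ be the smallest integer with $H^0(\ideal{C}(s))\neq 0$. Suppose that $C$ is joined to an extremal curve by flat families of curves contained in flat families of surfaces of degree $s$. Then all curves in the biliaison class of $C$ are connected to an extremal curve.
\item[(c)] \textup{(\cite{hconn})} Every ACM curve is connected to an extremal curve.
\end{enumerate}
\end{thm}

\section{The main theorem}\label{three}
We prove the precise form of the result, \cite[Theorem 3.1]{ls}. Its hypothesis asks that $(a_1,\dots,a_d)$ avoid finitely many hyperplanes of $\K^d$, so it can always be met.

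\begin{thm}\label{main}
Let $d\geq3$, and let $a_1,\dots,a_d\in\K$ be such that no two of the sums $a_i+a_j$, $i<j$, coincide. Put $u_i=a_iz$ and $v_i=a_i(a_iz+w)$. In $\PP^3\times\Aff^1$, with coordinate $t$ on $\Aff^1$, consider the reduced union and the hypersurface
\[
\mathcal C=\bigcup_{i=1}^d\big\{x=t^{d-1}u_i,\ y=tv_i\big\},
\qquad
\mathcal Q=\big\{x(x+t^{d-1}w)=t^{2d-3}yz\big\}.
\]
Then $\mathcal C\subset\mathcal Q$, and both are flat over $\Aff^1$. For $t\neq0$ the fiber $\mathcal C_t$ consists of $d$ disjoint lines on the smooth quadric $\mathcal Q_t$. The fiber $E=\mathcal C_0$ is an extremal curve in the double plane $\mathcal Q_0=\{x^2=0\}$.
\end{thm}

\begin{proof}
Since $d\geq 3$, the hypothesis forces the $a_i$ to be distinct. For $i\neq j$ the forms
\begin{equation}\label{diff}
u_i-u_j=(a_i-a_j)z,\qquad v_i-v_j=(a_i-a_j)\big((a_i+a_j)z+w\big)
\end{equation}
have no common zero in $\PP^1$. So the components of $\mathcal C$ are disjoint over $t\neq0$, and there the fibers are $d$ disjoint lines. The identity $u_i(u_i+w)=v_iz$ gives $\mathcal C\subset\mathcal Q$. The family $\mathcal Q$ is flat because all its fibers are quadrics, and $\mathcal C$ is flat because it is reduced and its components dominate $\Aff^1$. Hence $E$ has degree $d$ and genus $1-d$. We must show that it is a curve, and that it is extremal.

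\smallskip\noindent
\emph{Step 1: the limit is an associated graded ring.}
Regard $u=(u_1,\dots,u_d)$ and $v=(v_1,\dots,v_d)$ as elements of the product ring $S^d$. The scheme $\mathcal C$ is defined by the kernel of the $S[t]$-algebra map
\[
\varphi\colon R[t]\to S^d[t],\qquad x\mapsto t^{d-1}u,\quad y\mapsto tv.
\]
As $\varphi(x^iy^jt^k)=u^iv^j\,t^{(d-1)i+j+k}$, the image of $\varphi$ is $\bigoplus_{n\geq0}V_nt^n$, where
\[
V_n=\sum_{(d-1)i+j\leq n}S\,u^iv^j\ \subset\ S^d .
\]
Reducing this ring modulo $t$, we get
\[
E=\operatorname{Proj}A,\qquad A=\bigoplus_{n\geq0}N_n,\qquad N_n=V_n/V_{n-1}\quad(V_{-1}=0),
\]
where $\operatorname{Proj}$ refers to the grading by degree in $z,w$. Multiplication by $x$ raises the index $n$ by $d-1$, and multiplication by $y$ raises it by $1$. The chain $V_n$ is stationary, so $A$ is a finite $S$-module. Thus $[z:w]$ defines a finite map $\pi\colon E\to\PP^1$, and $\pi_*\coo_E=\bigoplus_n\widetilde N_n$.

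\smallskip\noindent
\emph{Step 2: interpolation.}
Evaluate $u$ and $v$ at (coordinates of) a point $p\in\PP^1$, to get vectors in $\K^d$. By \eqref{diff} and the hypothesis, $v_i(p)=v_j(p)$ for at most one pair $i<j$, and for such a pair $u_i(p)\neq u_j(p)$. Lagrange interpolation gives the following at $p$.
\begin{itemize}
\item If there is no such pair, then $1,v,\dots,v^{d-1}$ is a basis of $\K^d$.
\item If there is one, then $1,v,\dots,v^{d-2}$ is a basis of the hyperplane $\{f\in\K^d: f_i=f_j\}$, and $u$ lies outside this hyperplane.
\end{itemize}
So at every point of $\PP^1$:
\begin{equation}\label{key}
1,v,\dots,v^{d-2}\ \text{are independent, and together with $u$ and $v^{d-1}$ they span.}
\end{equation}
By the first half of \eqref{key}, the sections $1,v,\dots,v^{d-2}$ define a subbundle of corank one:
\begin{equation}\label{seq}
0\to\bigoplus_{n=0}^{d-2}\coo_{\PP^1}(-n)\to\coo_{\PP^1}^{\,d}\to\coo_{\PP^1}(b)\to0 .
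\end{equation}
Counting degrees, $b=1+\dots+(d-2)=\binom{d-1}{2}$. By the second half of \eqref{key}, the images $F$ and $G$ of $u$ and $v^{d-1}$ in $H^0_*(\coo_{\PP^1}(b))=S(b)$ have no common zero. They are forms of degrees $b+1$ and $b+d-1$.

\smallskip\noindent
\emph{Step 3: conclusion.}
For $n\leq d-2$ the module $V_n$ is free on $1,v,\dots,v^n$, so $N_n\cong S(-n)$. Next, $V_{d-1}=V_{d-2}+Su+Sv^{d-1}$, so $\widetilde V_{d-1}=\coo_{\PP^1}^{\,d}$ by \eqref{key}. Hence $\widetilde N_{d-1}\cong\coo_{\PP^1}(b)$ and $\widetilde N_n=0$ for $n\geq d$. Altogether
\[
\pi_*\coo_E\cong\coo_{\PP^1}\oplus\coo_{\PP^1}(-1)\oplus\dots\oplus\coo_{\PP^1}(2-d)\oplus\coo_{\PP^1}(b).
\]
This sheaf has no torsion, so $E$ has no isolated or embedded points: it is a curve. Taking sections,
\[
H^0_*(\coo_E)=N_0\oplus\dots\oplus N_{d-2}\oplus S(b).
\]
The image of $R$, which is the image of $A$, is the sum of $N_0,\dots,N_{d-2}$ and of the submodule of $S(b)$ generated by $F$ and $G$. Moreover $x$ and $y$ annihilate the summand $S(b)$, because they raise the index $n$. Therefore
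\[
M_E\cong\big(R/(x,y,F,G)\big)(b).
\]
Since $b=\binom{d-2}{2}-(1-d)-1$, the curve $E$ is extremal by Theorem \ref{criterion}.
\end{proof}

The following two remarks are not needed for Theorem \ref{intro}.

\begin{remark}
Suppose that the $a_i$ are distinct, but that two different pairs have the same sum $c$. Lella and Schlesinger expected embedded points in this case \cite[Example 3.3]{ls}, and Step 1 confirms it. At $p=[1:-c]$ the vector $v$ has at most $d-2$ distinct entries, so $u$ and the powers of $v$ do not span $\K^d$. Thus $\coo_{\PP^1}^{\,d}/\widetilde V_{d-1}$ is nonzero at $p$, although it vanishes at a general point. The lines being disjoint, $\widetilde V_n=\coo_{\PP^1}^{\,d}$ for large $n$. So some $\widetilde N_n$ with $n\geq d$ has torsion at $p$, and $E$ has an embedded point over $p$.
\end{remark}

\begin{remark}
Let $C$ be any curve of degree $d\geq3$ and genus $g<\binom{d-2}{2}$ that misses the line $z=w=0$. The direct image $\mathcal A$ of $\coo_C$ on $\PP^1$ is a vector bundle of rank $d$ and degree $1-g-d$, and its fibers are algebras generated by $x$ and $y$. Assume that in each fiber the subalgebra $\K[y]$ has codimension at most one. When it is a proper subalgebra it cannot contain $x$, so \eqref{key} holds for $u=x$ and $v=y$. Replace $S^d$ by $R/I_C$ and $\coo_{\PP^1}^{\,d}$ by $\mathcal A$. The kernel of $\varphi$ defines a family with fiber $C$ at $t=1$, which is flat because the image of $\varphi$ has no $\K[t]$-torsion. Now \eqref{seq} gives $b=\binom{d-2}{2}-g-1$, and Steps 1 and 3 show as before that the fiber at $t=0$ is an extremal curve.

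If $C$ is smooth and irreducible, the assumption holds in suitable coordinates. Choose $[1:0:0:0]\notin C$ so that projection from it maps $C$ birationally onto a nodal plane curve $\Gamma$ \cite[IV, Theorem 3.10]{AG}. In that plane, choose the point $z=w=0$ outside $\Gamma$ and outside the lines joining two nodes. The subalgebra of $\mathcal A$ generated by $y$ is the direct image of $\coo_\Gamma$. Each node contributes length one to the quotient, and distinct nodes lie over distinct points of $\PP^1$, so the quotient has fibers of dimension at most one. This recovers the specialization of smooth irreducible curves proved in \cite{hls}.
\end{remark}

The corollary below completes the proof of Theorem \ref{intro}.

\begin{corollary}[\cite{ls}]
Let $D$ be a curve on a smooth quadric surface. Then $D$, and every curve in its biliaison class, is connected to an extremal curve.
\end{corollary}

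\begin{proof}
Let $(m,n)$ be the bidegree of $D$, and put $d=|m-n|$. If $d\leq1$, the class consists of ACM curves and Theorem \ref{liaison}(c) applies. If $d\geq2$, the class contains the union $C$ of any $d$ distinct lines of the appropriate ruling. Such a curve has $e=-2$ and lies in no plane, so it is minimal by Theorem \ref{liaison}(a), and $s=2$. If $d=2$, then $M_C=\K$ in degree zero, so $C$ is already extremal, and we apply Theorem \ref{liaison}(b) to the constant family. If $d\geq3$, we may choose the coordinates and the lines so that $C$ is the fiber $\mathcal C_1$ of Theorem \ref{main}, and we apply Theorem \ref{liaison}(b) to $\mathcal C\subset\mathcal Q$.
\end{proof}

\end{document}
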